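# The block maxima method characterizes the domain of attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limit theorems for the block maxima (BM) method assume that the data are in a domain of attraction. In practice that assumption is judged from the stability of the estimates. We prove the converse theorems that this practice requires. The Fréchet likelihood estimator based on disjoint, sliding or all blocks converges to $\gamma>0$ if and only if the distribution is in the domain of attraction with index $\gamma$. For disjoint blocks, a version holds for every strongly mixing series. One weighted moment estimator characterizes the domain of attraction for every real $\gamma$, which answers a question of Lo. For arbitrary data, a plateau of the all block maxima estimates over one window of block sizes forces the extreme value form of the tail. A population path that is flat to within $\varepsilon$ determines the tail with accuracy of order $1/\log(1/\varepsilon)$, and this order is sharp. The main tool is a uniqueness theorem for a nonlinear integrated Cauchy equation.

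*MSC2020:* Primary 62G32; secondary 62G30, 40E05.

*Keywords:* block maxima method, maximum likelihood estimation, domain of attraction, stability plot, Tauberian theorem.

## 1. Introduction

Let $X_1,\dots,X_n$ be observations with distribution function $F$. We write $F\in D(G_\gamma)$ if, for some $a_n>0$ and $b_n$,
$$F^n(a_nx+b_n)\to G_\gamma(x)=\exp\{-(1+\gamma x)^{-1/\gamma}\},\qquad 1+\gamma x>0. \tag{1.1}$$
The block maxima (BM) method estimates the extreme value index $\gamma$ from maxima over blocks of $m$ observations.

Its asymptotic theory is well developed. For disjoint blocks see Dombry (2015), Ferreira and de Haan (2015) and Bücher and Segers (2018a), and for sliding blocks see Bücher and Segers (2018b). Following Segers (2001), Oorschot and Zhou (2020) take every subset of size $m$ as a block. They prove that the resulting all block maxima (ABM) estimator is asymptotically normal for $\gamma>0$, with a smaller variance. Like Wager (2014), they stress that its smooth path helps in choosing $m$.

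All these results assume a domain of attraction, and most assume more. Applications reason in the opposite direction. One plots the estimates against $m$ and accepts the model where the plot is flat; Belzile and Davison (2026) discuss such diagnostics. Does the stability of one fitted parameter imply (1.1)?

For the Hill estimator, Mason (1982) proved that consistency is equivalent to (1.1) with $\gamma>0$. Lo (2012) characterized the union of all domains of attraction by the joint convergence of nine statistics, and asked for the minimal number. We know of no converse for a BM estimator.

Our main theorem, Theorem 3.3, shows that (1.1) is necessary and sufficient for consistency of the Fréchet likelihood estimator and of the probability weighted moment estimator. It also shows that Lo's minimal number is one. Theorem 3.5 treats time series. Theorem 3.6 is deterministic: a plateau of the ABM path over any one window determines the tail, including the part beyond that window. The Hill plot lacks this property. Theorem 3.7 gives the exact order of the information in an approximate plateau.

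The weighted moment estimators lead to linear convolution equations. There we follow the strategy of Mercerian theorems (Bingham, Goldie and Teugels, 1987, Chapter 5). The likelihood equation is nonlinear, and is handled by Proposition 3.9, a characterization of the exponential law.

## 2. The block maxima estimators

Let $X_{1:n}\le\dots\le X_{n:n}$ be the order statistics. Put $\Delta_i=X_{n-i+1:n}-X_{n-i:n}$ and $k=n/m$. The fraction of all blocks that avoid the $i$ largest observations is
$$S_m(i)=\binom{n-i}{m}\Big/\binom nm=:e^{-u_i}.$$
The ABM distribution gives weight $p_i(m)=S_m(i-1)-S_m(i)$ to $X_{n-i+1:n}$.

Throughout, $U$ is standard exponential and $V(t)=F^{\leftarrow}(e^{-1/t})$, so that $V(t/U)$ has law $F^t$. Relation (1.1) is equivalent to $(V(tx)-V(t))/a(t)\to(x^\gamma-1)/\gamma$ for some positive function $a$. For $\gamma>0$ it is equivalent to $V(tx)/V(t)\to x^\gamma$.

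### 2.1 Maximum likelihood: $\gamma>0$

For a positive random variable $Z$ define, when the expectations are finite,
$$T(Z)=\frac{\operatorname{Cov}(Z,\log Z)}{\mathrm EZ}=\frac{\mathrm E[Z\log Z]}{\mathrm EZ}-\mathrm E\log Z .$$
This functional is scale invariant, and $T(U)=1$. If $M$ has law $G$ on $(0,\infty)$, the likelihood equation for the shape $g$ of a scaled Fréchet law fitted to $G$ is $T(M^{-1/g})=1$. We denote its solution by $\gamma(G)$, and set $\gamma(G)=0$ for degenerate $G$.

For nondegenerate $Z$, strict convexity of $\log \mathrm EZ^r$ shows that $T(Z^r)/r$ is strictly increasing in $r>0$. Hence the solution is unique, and
$$T(Z^r)=1\quad\Longrightarrow\quad 1/r\text{ lies between }1\text{ and }T(Z). \tag{2.1}$$

As in Bücher and Segers (2018a), replace $X_i$ by $\max(X_i,c)$ for a fixed $c>0$. Applying $\gamma(\cdot)$ to the empirical law of the disjoint, sliding or all block maxima gives $\hat\gamma^{D}_{n,m}$, $\hat\gamma^{S}_{n,m}$ and $\hat\gamma^{A}_{n,m}$.

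### 2.2 Weighted moments: real $\gamma$

Put $\bar M(m)=\sum_ip_i(m)X_{n-i+1:n}$. The ABM version $\hat\gamma^P_{n,m}$ of the estimator of Hosking, Wallis and Wood (1985) solves
$$\theta(\gamma):=\frac{\int_2^3y^{\gamma-1}dy}{\int_1^2y^{\gamma-1}dy}=\frac{\bar M(3m)-\bar M(2m)}{\bar M(2m)-\bar M(m)}.$$
The function $\theta$ is strictly increasing. This estimator requires $\gamma<1$.

To cover every real $\gamma$ we change the weights, in the spirit of Diebolt et al. (2008). Let $w$ be the Dickman function: $w=0$ on $(-\infty,0)$, $w=1$ on $[0,1]$, and
$$xw(x)=\int_0^1w(x-v)\,dv. \tag{2.2}$$
On $[0,\infty)$ it is positive, continuous and nonincreasing, and it decays faster than any exponential. With $x_i=-\log u_i$, let $\hat\gamma^W_{n,m}$ solve
$$\int_0^1e^{\gamma v}dv=R_n:=\frac{\sum_{i\ge1:\,x_i\ge0}x_iw(x_i)\Delta_i}{\sum_{i\ge1:\,x_i\ge0}w(x_i)\Delta_i}.$$
This estimator is location and scale invariant and needs no truncation.

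Convergence of an estimator will include its being defined with probability tending to one.

### 2.3 Transformation to a functional equation

Here is the idea behind the likelihood results. Suppose that $\gamma(F^t)=\gamma$ for all $t$, and put $h(u)=V(1/u)^{-1/\gamma}$. Then $T(h(U/t))=1$, a quadratic relation between three Laplace transforms. Inverting it gives
$$\int_0^u\{h(x)+h(u-x)-h(u)\}\,d\log h(x)=0. \tag{2.3}$$
This is Cauchy's additive equation, averaged against a measure that depends on the unknown $h$. Linear functions solve it, and they correspond to Fréchet laws. We show by a maximum principle that there are no other solutions.

## 3. Asymptotic theory

### 3.1 Conditions

The only conditions concern the integer block size $m=m_n$.

**Condition 3.1.** $m\to\infty$ and $k=n/m\to\infty$.

**Condition 3.2.** $m_{n+1}/m_n\to1$.

### 3.2 Main theorems

**Theorem 3.3.** *Let $X_1,X_2,\dots$ be i.i.d. with an arbitrary distribution function $F$. In (a) and (b), fix one sequence satisfying Conditions 3.1 and 3.2.*

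*(a) Let $\gamma>0$ and let $\hat\gamma$ be any one of $\hat\gamma^D,\hat\gamma^S,\hat\gamma^A$. Then $\hat\gamma_{n,m}\to\gamma$ in probability if and only if $F\in D(G_\gamma)$.*

*(b) Let $\gamma\in\mathbb R$. Then $\hat\gamma^W_{n,m}\to\gamma$ in probability if and only if $F\in D(G_\gamma)$.*

*(c) Let $\gamma<1$, and truncate the data from below at a constant smaller than the right endpoint of $F$. Then $\hat\gamma^P_{n,m}\to\gamma$ in probability for every sequence satisfying Condition 3.1 if and only if $F\in D(G_\gamma)$.*

Part (b) answers Lo's question. Part (a) leads to the exact hypothesis for the normal limit of $\hat\gamma^A$ obtained by Oorschot and Zhou (2020). Let $\gamma_m$ be the value of $\gamma(\cdot)$ at the law of a truncated block maximum.

**Corollary 3.4.** *In the setting of (a), let $b\in\mathbb R$ and $a=3/\pi^2+18(\log2)^2/\pi^4\approx0.393$. Then $\sqrt k(\hat\gamma^A_{n,m}-\gamma)\xrightarrow{d}N(b,a\gamma^2)$ if and only if $F\in D(G_\gamma)$ and $\sqrt k(\gamma_m-\gamma)\to b$.*

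For time series, the object of interest is the law of $M_m=\max(X_1,\dots,X_m)$. The next theorem assumes no mixing rate, marginal tail condition or extremal index.

**Theorem 3.5.** *Let $(X_i)$ be positive, strictly stationary and strongly mixing, and let $\gamma>0$. There exist $\sigma_m>0$ with $\mathrm P(M_m\le\sigma_mx)\to\exp(-x^{-1/\gamma})$ for all $x>0$ if and only if the untruncated estimator satisfies*
$$\lim_{k\to\infty}\limsup_{m\to\infty}\mathrm P(|\hat\gamma^D_{km,m}-\gamma|>\varepsilon)=0\quad\text{for every }\varepsilon>0. \tag{3.1}$$

For the ABM method, no probability model is needed.

**Theorem 3.6.** *For each $n$ let $X_{1:n}\le\dots\le X_{n:n}$ be arbitrary real numbers. Assume Condition 3.1 and fix $\Lambda>1$.*

*(a) Suppose that the numbers are positive and that, without truncation, $\hat\gamma^A_{n,\lceil tm\rceil}/\hat\gamma^A_{n,m}\to1$ for every rational $t\in(1,\Lambda)$. Then, for all $u>0$,*
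$$\frac{\log X_{n-\lfloor ku\rfloor:n}-\log X_{n-\lfloor k\rfloor:n}}{\hat\gamma^A_{n,m}}\to-\log u,\qquad \frac{H_{\lfloor ku\rfloor}}{\hat\gamma^A_{n,m}}\to1,$$
*where $H_j=j^{-1}\sum_{i\le j}\log(X_{n-i+1:n}/X_{n-j:n})$ is the Hill estimator.*

*(b) Suppose that $\hat\gamma^P_{n,\lceil tm\rceil}\to\gamma<1$ for every rational $t\in[1,\Lambda)$. Then, for all $u>0$,*
$$\frac{X_{n-\lfloor ku\rfloor:n}-X_{n-\lfloor k\rfloor:n}}{X_{n-\lfloor k/2\rfloor:n}-X_{n-\lfloor k\rfloor:n}}\to\frac{u^{-\gamma}-1}{2^\gamma-1},$$
*with the limit interpreted by continuity at $\gamma=0$.*

By passing to almost surely convergent subsequences, the theorem also holds for random data with all limits in probability. The data may be dependent and nonstationary.

The last theorem measures what an approximate plateau implies.

**Theorem 3.7.** *There is a universal constant $C$ with the following property. Let $F$ be a law on $(0,\infty)$, let $\gamma,m>0$, and let $0<\varepsilon\le1/2$. If $\gamma(F^t)$ exists and $|\gamma(F^t)/\gamma-1|\le\varepsilon$ for all real $t\ge m$, then for all $t\ge m$,*
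$$\sup_{1\le x\le2}\Big|\frac1\gamma\log\frac{V(tx)}{V(t)}-\log x\Big|\le C\Big(\frac1{\log(1/\varepsilon)}+\frac mt\Big). \tag{3.2}$$
*For every small $\varepsilon$, some $F$ satisfies the hypothesis while the left side is at least $1/(2\log(1/\varepsilon))$ for arbitrarily large $t$.*

**Remark 3.8.** Taking $m=\sqrt t$ shows that a bias of order $t^{-\beta}$, $\beta>0$, gives an error $O(1/\log t)$ in (3.2). This is a nonlinear counterpart of the remainder theorem of Freud (1951). Our likelihood results concern the two-parameter fit. We leave open whether stability of the shape alone suffices for the three-parameter GEV likelihood.

The likelihood results all rest on the following proposition.

**Proposition 3.9.** *Let $h:(0,\infty)\to(0,\infty)$ be nondecreasing and right-continuous, with $\mathrm E\{h(U)+|\log h(U)|\}<\infty$. Let $\kappa\ge0$. Suppose that*
$$T(h(U/t))+\kappa t=1$$
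*for all $t$ in a subset of $(1,\infty)$ that has an accumulation point there. Then $\kappa=0$ and $h(u)=h(1)u$.*

The proofs are in Section 5 and Appendix A.

## 4. Examples

### 4.1 A Hill plateau

Start from the Pareto quantiles $X_{n-i+1:n}=(n/i)^\gamma$, and replace the $\lfloor k\rfloor$ largest values by their geometric mean. This leaves $H_j$ unchanged for $j\ge k$. The Hill plot is therefore asymptotically flat on $[k,\Lambda k]$, although the top $\lfloor k\rfloor$ values are tied. Theorem 3.6 has no analogue for the Hill estimator.

### 4.2 Rounded Fréchet distributions

Let $h(u)=\exp(\delta\lfloor\delta^{-1}\log u\rfloor)$ with $\delta$ small. Then $t\,h(U/t)=Ue^{f(\log U-\log t)}$, where $f$ is $\delta$-periodic and $|f|\le\delta$.

The moments in $T(h(U/t)^r)$ are thus integrals of bounded $\delta$-periodic functions against $x^je^{(1+q)x-e^x}$, with $j\in\{0,1\}$ and $q\in\{0,r\}$. These kernels have Fourier transforms $\Gamma^{(j)}(1+q+i\xi)=O(e^{-|\xi|})$. By Poisson summation,
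$$\sup_{t>0,\ 1/2\le r\le2}|T(h(U/t)^r)-T(h(U)^r)|=O(e^{-2\pi/\delta}).$$

Let $r$ solve $T(h(U)^r)=1$, so that $r\to1$ as $\delta\to0$. Define $F$ by $V(t)=h(1/t)^{-\gamma r}$. By (2.1), $\gamma(F^t)/\gamma=1+O(e^{-2\pi/\delta})$ uniformly in $t$. Yet $\gamma^{-1}\log V$ has jumps of size $r\delta$ at arbitrarily large $t$. Taking $\delta=1/\log(1/\varepsilon)$ proves the last assertion of Theorem 3.7.

Moreover, $\gamma(F^t)=\gamma$ exactly at $t=e^{j\delta}$. If $m_n$ takes only the values $\lceil e^{j\delta}\rceil$, then (5.5) below shows that the likelihood estimators converge to $\gamma$, although $F\notin D(G_\gamma)$. So Condition 3.2 cannot be weakened to $\limsup|\log(m_{n+1}/m_n)|\le\delta$ in Theorem 3.3(a), for any $\delta>0$.

## 5. Proofs

### 5.1 Preliminaries

The constant $C$ may change from line to line. We write $\mathrm E_t$ and $\operatorname{Cov}_t$ for moments of functions of $u$ under the density $te^{-tu}$. A hat on a function or measure denotes its Laplace transform.

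We use the following classical results. The first two concern the equation $g(y)=\int g(y+v)\,\sigma(dv)$, where $\sigma$ is a finite measure not supported by any lattice $a\mathbb Z$.

- **Deny (1960).** If $\sigma$ has compact support, every nonnegative locally integrable a.e. solution on $\mathbb R$ is a.e. a nonnegative combination of the real exponentials that solve the equation.
- **Lau and Rao (1982).** If $\sigma$ is a probability on $[0,\infty)$, every bounded continuous solution on a right half-line is constant.
- **Wiener (1932).** If $\phi\in L^1(\mathbb R)$ has a Fourier transform without zeros, $g$ is bounded and $\phi*g=0$, then $g=0$ a.e.
- **Freud (1955).** If $g$ has bounded variation on $[0,1]$, there are polynomials $P_-\le g\le P_+$ of degree at most $j$ with $\int_0^1(P_+-P_-)\le C\,\mathrm{TV}(g)/j$.

**Lemma 5.1.** *If $T(Z)=\mathrm EZ=1$, then $\mathrm E|\log Z|\le3$. Hence, if $G$ gives mass at least $p$ to each of $(0,x]$ and $[y,\infty)$, then $\log(y/x)\le3\gamma(G)/p$.*

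*Proof.* Jensen's inequality gives $\mathrm E[Z\log Z]\ge0$, so $-\mathrm E\log Z\le1$. Also $\mathrm E\log^+Z\le1$. For the second claim, take $Z$ proportional to $M^{-1/\gamma(G)}$. ∎

**Lemma 5.2.** *Assume Condition 3.1. Let $t\ge1$, $m'\ge tm$ and $m'/m\to t$. Then $u_i\ge i/k$ and $S_{m'}(i)\le e^{-tu_i}$ for all $i$. For each $R$, uniformly in $1\le i\le Rk$,*
$$u_i-u_{i-1}\sim1/k,\qquad-\log S_{m'}(i)\sim tu_i,\qquad p_i(m')\sim te^{-tu_i}(u_i-u_{i-1}).$$

*Proof.* We have $S_m(i)=\prod_{j=0}^{i-1}(1-m/(n-j))_+$ and $p_i(m)=S_m(i-1)\,m/(n-i+1)$. Now use $(1-tx)_+\le(1-x)_+^t$ and $Rk/n\to0$. ∎

For a function vanishing on $(-\infty,0]$, put $\|g\|=\sup_ue^{-2u}|g(u)|$. The next lemma is Freud's Tauberian argument in the form we need.

**Lemma 5.3.** *Let $\|S\|<\infty$ and $|\hat S(t)|\le e^{-N}$ for $t\ge3$. Suppose that $S(u+x)-S(u)\ge-\eta e^{2u}$ for all real $u$ and $0\le x\le1/N$. Then, for large $N$, $|S|\le C(\eta+e^{-N/2})$ on each compact subset of $(0,\infty)$, with $C$ depending only on that set.*

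*Proof.* Put $S_1(u)=N\int_0^{1/N}S(u-x)\,dx$. The measure $dS_1+N\eta e^{2u}du$ on $(0,\infty)$ is nonnegative. The Laplace transform of $dS_1$ is at most $te^{-N}$ in modulus for $t\ge3$.

Apply Freud's theorem to $g(y)=y^{-3}1\{y\ge e^{-u_0}\}$. The polynomials $P_\pm$ are bounded in $L^1$, so expansion in Legendre polynomials bounds the sum of their absolute coefficients by $C^j$. Integrating $e^{-3u}P_\pm(e^{-u})$ against the above measure gives
$$|S_1(u_0)|\le CN\eta/j+(j+3)C^je^{-N}.$$
Take $j=\lfloor cN\rfloor$ with $c$ small. Finally, $S_1(u)-C\eta\le S(u)\le S_1(u+1/N)+C\eta$. ∎

### 5.2 Proof of Proposition 3.9

*Step 1: inversion.* By analyticity, $\operatorname{Cov}_t(h,\log h)=(1-\kappa t)\mathrm E_th$ for all $t>1$. The left side is nonnegative, so $\kappa=0$.

Let $\lambda=d\log h$. The lack of memory of the exponential law gives
$$\operatorname{Cov}_t(h,1\{u\ge x\})=\mathrm E_t[\{h(u)-h(u-x)\}1\{u>x\}]. \tag{5.1}$$
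Integrating against $\lambda(dx)$ and inverting the Laplace transform, we obtain
$$D(u):=\int_{(0,u)}\{h(u)-h(u-x)\}\,\lambda(dx)=h(u)\quad\text{for a.e. }u. \tag{5.2}$$

*Step 2: regularity.* Since $D(u)\le h(u)\lambda(0,u)$, we have $\lambda(0,u)\ge1$ for all $u$. Thus $\lambda(0,u)=\infty$, that is, $h(0+)=0$.

If $h$ had a jump $J$ at $u_0$, then $D\ge J\lambda(\eta,u_0)$ on $(u_0,u_0+\eta)$. This contradicts (5.2) for small $\eta$. So $h$ is continuous, and Fatou's lemma gives $D\le h$ everywhere.

For $r=h(u)/h(u/2)$, the range $x>u/2$ in $D(u)$ now gives $(1-1/r)\log r\le1$. Hence
$$h(2u)\le4h(u),\qquad\lambda(u,2u)\le\log4. \tag{5.3}$$
In particular, $\int_0^1\sqrt x\,\lambda(dx)<\infty$, and $T(h(U/t))=1$ for all $t>0$.

Define
$$\mathcal Lg(u)=\int_0^u\{g(x)+g(u-x)-g(u)\}\,\lambda(dx).$$
This operator annihilates linear functions. Since $\int_0^uh\,d\lambda=h(u)$, we have $\mathcal Lh=h-D\ge0$ everywhere, with equality a.e.

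Equality also holds at every $u_0$ at which $\Delta(y):=h(u_0)-h(u_0-y)\le Cy$ for all $y>0$, where $h=0$ on $(-\infty,0]$. Indeed, the average of $D$ over $[u_0-\eta,u_0]$ is at most
$$\int_0^{u_0}\Big[\frac1\eta\int_0^\eta\{\Delta(y+x)-\Delta(y)\}\,dy\Big]\lambda(dx).$$
The bracket is nonnegative, tends to $\Delta(x)$, and is at most $\eta^{-1}\int_{\max(\eta,x)}^{\eta+x}\Delta\le2Cx$. Dominated convergence gives $h(u_0)\le D(u_0)$.

*Step 3: compactness.* Let $\mathcal H$ be the set of all solutions with $h(1)=1$. It is invariant under $h\mapsto h(c\,\cdot)/h(c)$. By (5.3), Helly's theorem and dominated convergence, every sequence in $\mathcal H$ has a subsequence converging to a solution. The limit is continuous by Step 2, so the convergence is locally uniform.

Every element of $\mathcal H$ vanishes at $0+$. By compactness there is therefore a $\delta_0>0$ with $\lambda(\delta_0u,u/2)\ge1$ for all $u$. Consequently, for some $c_0>0$,
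$$(\mathcal L\sqrt{\cdot}\,)(u)\ge c_0\sqrt u .$$

*Step 4: a Harnack inequality.* We claim that there is a constant $K\ge2$ with the following property. If $g(u)=h(u)-\beta u$ is nonnegative on $(0,R]$ and $Ka\le R$, then
$$\frac{g(u)}u\ge\frac b3\quad\text{on }[a,R],\qquad\text{where }b=\min_{a\le v\le Ka}\frac{g(v)}v. \tag{5.4}$$
We may assume $b>0$. Put $\psi(u)=u+\sqrt{au}$ and $\varphi=(b/3)\psi1_{[a,\infty)}$. Then $\varphi<g$ on $[a,Ka]$.

Suppose that there is a first $u_0\in(Ka,R]$ with $g(u_0)=\varphi(u_0)$. Then $g-\varphi\ge0$ on $(0,u_0]$. The Lipschitz condition of Step 2 holds at $u_0$, so $\mathcal Lg(u_0)=0$. Hence $\mathcal L\varphi(u_0)=-\mathcal L(g-\varphi)(u_0)\le0$.

On the other hand, Step 3 and (5.3) give
$$\frac3b\mathcal L\varphi(u_0)=\mathcal L\psi(u_0)-\int_0^a\psi\,d\lambda-\int_{u_0-a}^{u_0}\psi(u_0-x)\,\lambda(dx)\ge(c_0\sqrt K-C)a.$$
This is positive for large $K$. The contradiction proves (5.4).

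*Step 5: conclusion.* Fix $R$ and put $p(u)=h(u)/u$. Taking $\beta=0$ in (5.4) gives $p(a)\le3Kp(R)$ for $a\le R/K$. So $B=\sup_{(0,R]}p$ is finite.

Choose $v_j\le R$ with $p(v_j)\to B$. Along a subsequence, $h(v_j\cdot)/h(v_j)$ converges to some $h_*\in\mathcal H$ with $h_*(u)\le u$ on $(0,1]$. Step 2, applied to $h_*$ at $u=1$, gives
$$\int_0^1\{h_*(x)+h_*(1-x)-1\}\,d\log h_*(x)\ge0.$$
The integrand is continuous and nonpositive. Hence $h_*(x)=x$ on the support of $dh_*$ in $(0,1)$, and also at $0$ and $1$. This support has no gap, because $h_*$ would be constant on it. Thus $h_*(x)=x$ on $(0,1]$. It follows that $p\to B$ uniformly on $[\delta v_j,v_j]$, for each $\delta>0$.

Apply (5.4) with $\beta=\inf_{(0,R]}p$, $a=\delta v_j$ and $\delta<1/K$. Letting $j\to\infty$ and then $\delta\to0$ gives $p-\beta\ge(B-\beta)/3$ on $(0,R]$. Taking the infimum gives $B=\beta$, so $p$ is constant. ∎

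### 5.3 Proof of Theorem 3.3(a) and (b)

*Part (a).* Let $V\ge c$ refer to the truncated law. For each of the three schemes, an average over blocks has variance at most $C/k$ times that of one term. For all blocks this is the variance bound of Hoeffding (1948).

We first show that either side of the equivalence implies $\sup_{t>0}V(2t)/V(t)<\infty$. This is clear if $V$ is regularly varying. Suppose instead that $\hat\gamma_{n,m}\to\gamma$. With probability tending to one, a fraction at least $e^{-5}$ of the block maxima lies in each of $(0,V(m/4)]$ and $[V(m),\infty)$. By Lemma 5.1, $V(m_n)/V(m_n/4)$ is bounded. The claim follows, since $[2t,4t]$ contains some $m_n$ for every large $t$.

Put $h_s(u)=\{V(s/u)/V(s)\}^{-1/\gamma}$. The claim gives $|\log h_s(u)|\le C(1+|\log u|)$, and $h_s\le1$ on $(0,1]$. Therefore $T_n(r)=T(h_m(U)^r)$ is uniformly Lipschitz on $[1/2,2]$. Its empirical version satisfies $\hat T_n(r)-T_n(r)=o_p(1)$ for each such $r$. Since $\hat T_n(\gamma/\hat\gamma_{n,m})=1$, monotonicity and (2.1) yield
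$$\hat\gamma_{n,m}\xrightarrow{P}\gamma\quad\Longleftrightarrow\quad T(h_{m_n}(U))\to1. \tag{5.5}$$

If $F\in D(G_\gamma)$, then $h_s(u)\to u$, and the right side holds by dominated convergence.

Conversely, assume the right side and let $s_j\to\infty$. Along a subsequence, $h_{s_j}\to h$ at continuity points. Given $t>0$, Condition 3.2 provides $n_j$ with $m_{n_j}/s_j\to t$. Scale invariance and dominated convergence give $T(h(U/t))=1$. By Proposition 3.9, $h$ is linear, and $h_{s_j}(1)=1$ gives $h(u)=u$. Hence $V$ is regularly varying with index $\gamma$.

*Part (b).* Let $\mu_s$ be the Stieltjes measure of $x\mapsto V(e^{s+x})$. Write $X_{n-i+1:n}=V(1/U_{i:n})$ with exponential order statistics $U_{i:n}$, and put $y_i=-\log(mU_{i:n})$. Then $\Delta_i=\mu_{\log m}[y_{i+1},y_i)$.

By Rényi's representation, the strong law and Lemma 5.2, both $y_i-x_i$ and $y_{i+1}-x_i$ are $O_p(1)$ uniformly over $x_i\ge0$. They are $o_p(1)$ uniformly over $0\le x_i\le R$, for each $R$.

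Let $\vartheta=\int_0^1e^{\gamma v}dv$, fix $b>\vartheta$, and put $a(s)=\mu_s[0,b+4]$. We claim that either side of the equivalence implies
$$0<a(s+x)\le Ce^{C|x|}a(s)\quad\text{whenever $s$ and $s+x$ are large}. \tag{5.6}$$
If $F\in D(G_\gamma)$, this follows from $a(s+x)/a(s)\to e^{\gamma x}$.

Suppose instead that $R_n\to\vartheta$ in probability. On the event $R_n<b$,
$$w(b+5)\sum_{b+1\le x_i\le b+5}\Delta_i<b\sum_{0\le x_i<b}\Delta_i .$$
Every large $s$ is within $o(1)$ of some $\log m_n$. Hence $\mu_s[b+2,b+4]<C\mu_s[-1,b+1]$ for all large $s$. This gives $0<a(s+1)\le Ca(s)$, and so (5.6) for $x\ge0$.

Next take $0<4\eta<\vartheta$. On the event $R_n>4\eta$,
$$\eta\,w(3\eta)\sum_{0\le x_i\le3\eta}\Delta_i\le\sum_{x_i>4\eta}x_iw(x_i)\Delta_i .$$
By the case $x\ge0$ and the decay of $w$, the right side is $O_p(a(\log m+3\eta))$. Thus $\mu_s[\eta,2\eta]\le Ca(s+2\eta)$ for large $s$. This gives $a(s+\eta)\le Ca(s+2\eta)$ and completes (5.6).

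Given $s_j\to\infty$, a subsequence of $\mu_{s_j}/a(s_j)$ converges vaguely to a measure $\nu$. By (5.6), $A(y)=\int w(x-y)\,\nu(dx)$ is positive and locally bounded. If $\nu\{y\}=0$ and $\log m_{n_j}-s_j\to y$, then (5.6) and (2.2) give
$$R_{n_j}\xrightarrow{P}\frac{\int(x-y)w(x-y)\,\nu(dx)}{A(y)}=\frac{\int_0^1A(y+v)\,dv}{A(y)}.$$
If $F\in D(G_\gamma)$, then $\nu$ is proportional to $e^{\gamma x}dx$, and this limit is $\vartheta$.

Conversely, if $R_n\to\vartheta$, Deny's theorem gives $A(y)=Ce^{\gamma y}$ a.e. Since $\nu[y,y+1]\le A(y)$, the measure $e^{-\gamma x}\nu(dx)$ is bounded on unit intervals. Its integral against translates of $e^{\gamma x}w(x)$ is a.e. constant.

By (2.2), the entire function $W(z)=\int e^{zx}w(x)\,dx$ satisfies $W'(z)=W(z)(e^z-1)/z$, so it has no zeros. Wiener's theorem, applied after mollification, shows that $\nu$ is proportional to $e^{\gamma x}dx$. Its normalization is fixed by $\nu[0,b+4]=1$. All subsequential limits therefore agree, and $F\in D(G_\gamma)$. ∎

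### 5.4 Proof of Theorem 3.5

We begin with the standard blocking argument; compare Loynes (1965). Extend the series to $\mathbb Z$. The sequence $\sup_{i\le j}X_i$ is stationary and nondecreasing, hence a.s. constant in $j$. The events $\{X_j>X_i\text{ for all }i<j\}$ are thus a.s. disjoint and equally likely, so they are null. Therefore $\mathrm P(M_m>M_{m-l})\to0$ for each fixed $l$.

Delete $l$ observations from each block, apply strong mixing, and let $l\to\infty$. This shows that the joint distribution function of finitely many disjoint block maxima factorizes, uniformly, as the block lengths grow. In particular, if $M_m/\sigma_m$ converges in law to $G$ along a subsequence, then $k$ consecutive maxima of length $\lfloor tm\rfloor$, divided by $\sigma_m$, converge to an i.i.d. sample from $G^t$. This holds for every rational $t>0$.

For fixed $k$, the estimator is a scale invariant continuous function on $(0,\infty)^k$. Continuity on the diagonal holds because it is at most $\log(\max/\min)$. Hence a Fréchet limit implies (3.1), by consistency for exact Fréchet samples.

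Conversely, assume (3.1). By Lemma 5.1, the logarithms of the first two block maxima differ by at most $3k\hat\gamma^D_{km,m}$. Their difference is therefore tight. By the factorization, $\log(M_m/\sigma_m)$ is tight when $\sigma_m$ is a median of $M_m$.

Let $G$ be a subsequential limit law of $M_m/\sigma_m$. By (3.1) and the portmanteau theorem, the estimator from $k$ i.i.d. draws of $G^t$ tends to $\gamma$ as $k\to\infty$, for each rational $t>0$.

Put $h(u)=G^{\leftarrow}(e^{-u})^{-1/\gamma}$. As in Section 5.3, Lemma 5.1 gives $h(2u)\le Ch(u)$, and the law of large numbers gives $T(h(U/t))=1$. By Proposition 3.9, $G$ is the Fréchet law with index $\gamma$ and median one. ∎

### 5.5 Proof of Theorem 3.6 and Theorem 3.3(c)

It suffices to prove each limit along a subsequence of an arbitrary subsequence.

*Theorem 3.6(a).* Let $z_i$ be proportional to $X_{n-i+1:n}^{-1/\hat\gamma^A_{n,m}}$, with $\sum_ip_i(m)z_i=1$. Put $h_n=z_i$ on $[u_{i-1},u_i)$. Then $\mathrm Eh_n(U)=1$, so $z_i\le e^{u_{i-1}}$. Lemma 5.1 gives $\mathrm E|\log h_n(U)|\le3$.

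Along a subsequence, $h_n\to h$ at continuity points, and for some $\kappa\ge0$,
$$(\log h_n)^-du\to(\log h)^-du+\kappa\delta_0\quad\text{weakly on }[0,1].$$
The number $\kappa$ records the contribution of a few very large observations. By Fatou's lemma, $h$ has the integrability required in Proposition 3.9.

Fix a rational $t\in(1,\Lambda)$ and let $m'=\lceil tm\rceil$. Let $Z_n$ equal $z_i$ with probability $p_i(m')$. Lemma 5.2 gives
$$Z_n\xrightarrow{d}h(U/t),\qquad \mathrm E(\log Z_n)^-\to\mathrm E_t(\log h)^-+\kappa t,\qquad \mathrm P(Z_n>x)\le x^{-t}\quad(x\ge1).$$
We have $T(Z_n^{r_n})=1$ with $r_n=\hat\gamma^A_{n,m}/\hat\gamma^A_{n,m'}\to1$. Since $t>1$, the tail bound makes the remaining terms of $T$ uniformly integrable. Hence $T(h(U/t))+\kappa t=1$.

By Proposition 3.9, $h$ is linear and $\kappa=0$. Linearity and $u_{\lfloor ku\rfloor}\to u$ give the first limit. Since $\kappa=0$, we also get, for $j=\lfloor ku\rfloor$,
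$$\frac{H_j}{\hat\gamma^A_{n,m}}=\frac1j\sum_{i\le j}\log\frac{z_{j+1}}{z_i}\to\frac1u\int_0^u\log\frac uv\,dv=1.$$

*Theorem 3.6(b).* We have $\bar M(m)=X_{n:n}-\sum_iS_m(i)\Delta_i$. Put $a_n=\bar M(2m)-\bar M(m)$ and
$$\rho_n=a_n^{-1}\sum_{i=1}^{n-m}u_i\Delta_i\,\delta_{u_i}.$$
Lemma 5.2 gives $\int u^{-1}(e^{-u}-e^{-2u})\,d\rho_n\le1$. Let $\rho$ be a vague subsequential limit on $[0,\infty)$. By the same lemma, if $m'/m\to s>1$ and $m''/m\to t>s$, then
$$\frac{\bar M(m'')-\bar M(m')}{a_n}\to\int\frac{e^{-su}-e^{-tu}}u\,\rho(du)=\int_s^t\hat\rho(y)\,dy.$$
Write $\theta=\theta(\gamma)$. The hypothesis at $t=1$ gives $\int_2^3\hat\rho=\theta$, so $\rho\ne0$. The other values of $t$, together with analyticity, give
$$\int_{2t}^{3t}\hat\rho=\theta\int_t^{2t}\hat\rho,\qquad t>1. \tag{5.7}$$

Differentiate (5.7) and invert the Laplace transform. The function $Q(u)=\rho[0,u]$ then satisfies
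$$3Q(u/3)+\theta Q(u)=2(1+\theta)Q(u/2).$$
The power $u^q$ solves this equation exactly when $3(2/3)^q+\theta2^q=2(1+\theta)$. By strict convexity, the only roots are $1$ and $1-\gamma$; for $\gamma=0$ they form a double root.

Since $\log3/\log2$ is irrational, Deny's theorem gives $Q(u)=Au^{1-\gamma}+Bu$. If $\gamma\ne0$, substitution in (5.7) gives $B=0$, because $\theta(0)\ne\theta(\gamma)$. So in all cases $Q$ is a positive multiple of $u^{1-\gamma}$. The claim follows from
$$\frac{X_{n-\lfloor ku\rfloor:n}-X_{n-\lfloor k\rfloor:n}}{a_n}\to\int_u^1\frac{dQ(y)}y.$$

*Theorem 3.3(c).* Suppose that the estimator converges for all sequences, and apply Theorem 3.6(b) with $m=\lfloor\sqrt n\rfloor$. For $u'<u<u''$, the value $V(m/u)$ lies between $X_{n-\lfloor ku''\rfloor:n}$ and $X_{n-\lfloor ku'\rfloor:n}$ with probability tending to one. Hence
$$\frac{V(m/u)-V(m)}{V(2m)-V(m)}\to\frac{u^{-\gamma}-1}{2^\gamma-1},$$
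and $F\in D(G_\gamma)$.

Conversely, let $F\in D(G_\gamma)$ with $\gamma<1$. The normalized maxima of the truncated data are uniformly integrable (Pickands, 1968). So their averages over disjoint blocks of size $jm$, $j=1,2,3$, converge in $L^1$ to $\mathrm E[((j/U)^\gamma-1)/\gamma]$. Conditioning on the order statistics transfers these limits to $\bar M(jm)$, and the defining ratio tends to $\theta(\gamma)$. ∎

### 5.6 Proof of Theorem 3.7

The lower bound was proved in Section 4.2. For the upper bound, put $L=\log(1/\varepsilon)$. Replacing $F$ by $F^m$, we may assume $m=1$.

*Step 1: reduction.* Let $h(u)=\{V(1/u)/V(1)\}^{-1/\gamma}$ and $r_t=\gamma/\gamma(F^t)\in[2/3,2]$. Lemma 5.1 gives $h(2u)\le Ch(u)$ for $u\le1$, and $\mathrm Eh(U)^{r_1}\le C$. In particular $h(u)\le Ce^{3u/2}$.

Redefine $h(u)=u$ for $u\ge1$. For $t\ge10$ this changes $T(h(U/t)^{r_t})$ by $O(t^Ce^{-t})$. The new function satisfies $h(2u)\le Ch(u)$ everywhere, so $T(h(U/t)^r)$ is uniformly bounded and Lipschitz in $r\in[2/3,2]$. Therefore
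$$|T(h(U/t))-1|\le C(\varepsilon+e^{-t/2}),\qquad t>0.$$

Put $f(u)=\log(h(u)/u)$, and let $\operatorname{osc}(u)\le C$ be the oscillation of $f$ on $[u/2,u]$. It suffices to bound $\Omega=\sup_u\operatorname{osc}(u)/(1/L+u)$ by a universal constant.

*Step 2: rescaling.* Suppose that $\Omega\to\infty$ along a sequence of examples. All limits below refer to this sequence. Choose $u_*$ with
$$\omega:=\operatorname{osc}(u_*)\ge\tfrac12\Omega\,(1/L+u_*),\qquad\text{and put }N=\tfrac12(1/L+u_*)^{-1}.$$
Then $\omega N\to\infty$ and $N\to\infty$. Replace $h$ by $h(u_*\cdot)/h(u_*)$. Now $f(1)=0$, $\operatorname{osc}(1)=\omega$ and $\operatorname{osc}(u)\le2\omega\max(1,u)$. Moreover,
$$e(t):=T(h(U/t))-1=O(e^{-2N}+e^{-tN}).$$

By Helly's theorem and Proposition 3.9, $h(u)\to u$ locally uniformly. Hence $\omega\to0$. With $g(u)=h(u)-u$ we obtain
$$|f(u)|\le C\omega(1+|\log u|+u),\qquad|g(u)|\le C\omega u^{1/4}(1+u)^C.$$
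Expanding $h=u+g$ and $\log h=\log u+f$ gives
$$e(t)\,\mathrm E_th=\operatorname{Cov}_t(g,\log u)+\operatorname{Cov}_t(u,f)-\mathrm E_tg+\operatorname{Cov}_t(g,f). \tag{5.8}$$

*Step 3: compactness of $g/\omega$.* Let $\tau$ be Euler's constant and put
$$B(u)=g(u)\{\log u+\tau-1+f(u)\}+uf(u)-\int_0^uf .$$
Then $\|B\|\le C\omega$. After division by $t$, (5.8) reads $e\hat h=(\log t)\hat g+\hat B-t\hat g\hat f$.

The Volterra function $I(x)=\int_0^\infty x^{s-1}\Gamma(s)^{-1}ds$ has Laplace transform $1/\log t$ for $t>1$. Let $\mu$ be the signed measure $dg$, and define
$$S=g+J,\qquad J=I*B-I*f*\mu .$$
Then $\hat S=e\hat h/\log t$. So eventually $|\hat S(t)|\le e^{-N}$ for $t\ge3$.

We claim that $\|J\|\le C\omega$ and
$$\lim_{\delta\to0}\limsup\ \omega^{-1}\sup_{0\le x\le\delta}\ \sup_{u\in\mathbb R}e^{-2u}|J(u+x)-J(u)|=0. \tag{5.9}$$
Since $e^{-2x}I(x)$ is integrable, continuity of translation in $L^1$ gives both properties for $I*\phi$ whenever $\|\phi\|=O(\omega)$. We have $|\mu|\le dh+du$, so $\int e^{-2u}d|\mu|\le C$. This covers $\phi=B$, and also $\phi=(f1_{(\eta,\infty)})*\mu$ for each fixed $\eta\in(0,1)$.

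The remaining term is at most $C\omega\,(I*k_\eta)*|\mu|$ in modulus, where $k_\eta(x)=(1-\log x)1_{(0,\eta]}(x)$. Fix $a\in(2\eta,1)$. We use three estimates.

- Comparing Laplace transforms gives $(I*(1-\log))(x)=1+(1+\tau)\int_0^xI$. So $I*k_\eta\le C$ on $(0,a]$.
- The function $xI(x)$ is increasing and $\hat I(5/4)<\infty$. So $I(x)\le C_ae^{2x}$ for $x\ge a/2$, and $(I*k_\eta)(x)\le C_ae^{2x}\int k_\eta$ for $x>a$.
- We have $|\mu|[u-a,u]\le2a+2\sup_{[0,u]}|g|\le C(a+\omega)e^{2u}$.

Together they give $\|(I*k_\eta)*|\mu|\|\le C(a+\omega)+C_a\int k_\eta$. Choosing first $a$ and then $\eta$ small proves the claim.

Since $h$ is nondecreasing, $g(u+x)-g(u)\ge-x$. By (5.9) and $1/N=o(\omega)$, Lemma 5.3 applies to $S$ with $\eta=o(\omega)$. Thus $g=-J+o(\omega)$ locally uniformly on $(0,\infty)$.

By (5.9) and the Arzelà–Ascoli argument, a subsequence of $g(u)/\omega$ converges locally uniformly to $up(u)$, with $p$ continuous. Then $f/\omega\to p$ as well. The oscillation of $p$ is $1$ on $[1/2,1]$, and at most $2\max(1,u)$ on $[u/2,u]$.

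*Step 4: the linear equation.* Divide (5.8) by $\omega$ and use dominated convergence:
$$\operatorname{Cov}_t(up,\log u)+\operatorname{Cov}_t(u,p)-\mathrm E_t[up]=0,\qquad t>0.$$
This equation is linear and invariant under $p\mapsto p(c\,\cdot)$. We may therefore mollify $P(s)=p(e^{-s})$, keeping it nonconstant. Its derivatives are then bounded on right half-lines.

Use (5.1), the identity $\operatorname{Cov}_t(u,p)=\mathrm E_t[up-\int_0^up]$, and Laplace inversion. The result is $\int_0^1\{p(u)-p(uy)\}(1-y)^{-1}dy=0$, that is,
$$\int_0^\infty\{P(s+x)-P(s)\}\frac{dx}{e^x-1}=0.$$

Let $\xi$ be the value at time one of the driftless subordinator with Lévy density $1/(e^x-1)$. Dynkin's formula gives $P(s)=\mathrm EP(s+\xi)$. By the Lau–Rao theorem, $P'$ is constant. This constant is zero because $\mathrm E\xi>0$. So $P$ is constant, a contradiction. ∎

## Appendix A. Proof of Corollary 3.4

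By Theorem 3.3(a), it suffices to show that $F\in D(G_\gamma)$ implies $\sqrt k(\hat\gamma^A_{n,m}-\gamma_m)\xrightarrow{d}N(0,a\gamma^2)$. We use the notation and moment bounds of Section 5.3, and the projection method used by Wager (2014).

For large $m$, $r_m=\gamma/\gamma_m$ exists and tends to one. The derivative of $\hat T_n$ converges in probability, uniformly near $r=1$, to that of $T(U^r)$. The latter equals $\pi^2/6$ at $r=1$. By the delta method,
$$\hat\gamma^A_{n,m}/\gamma_m-1=(6/\pi^2)(\bar\phi_n-\mathrm E\bar\phi_n)+o_p(k^{-1/2}).$$
Here $\phi(z)=z\log z-(1-\tau)z-\log z$, and $\bar\phi_n$ is the average over all blocks of $\phi(h_m(m\min U_i)^{r_m})$, where $X_i=V(1/U_i)$.

This is a U-statistic of degree $m$ whose kernel has bounded variance. By the Hoeffding decomposition, it differs from its projection by $O_p(1/k)$. The centred projection is $k^{-1}\sum_{i\le n}\{g_m(mU_i)-\mathrm Eg_m(mU_i)\}$, where
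$$g_m(v)=\mathrm E[\phi(h_m(\min(v,U'))^{r_m})-\phi(h_m(U')^{r_m})]$$
and $U'$ is exponential with rate $1-1/m$. We have $|g_m(v)|\le C(1+|\log v|)e^{-v/4}$ and
$$g_m(v)\to-\int_v^\infty\phi'(u)e^{-u}du=-e^{-v}(\log v+\tau).$$
Since $mU_i$ has density $e^{-v/m}/m$, Lyapunov's theorem gives the normal limit with
$$a=\frac{36}{\pi^4}\int_0^\infty e^{-2v}(\log v+\tau)^2dv=\frac{18}{\pi^4}\Big(\frac{\pi^2}6+(\log2)^2\Big).\qquad∎$$
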